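\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\iecon}{infi\-nite\-ly edge-con\-nec\-ted}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TTT}{T_{\aleph_0}\!\ast t}
\newcommand{\Tsh}{T_{\aleph_0}^{\#}}
\newcommand{\Tkt}{T_{\kappa}\!\ast t}
\newcommand{\Tksh}{T_{\kappa}^{\#}}
\newcommand{\TkN}{T_{\kappa}\!\ast\N}
\newcommand{\hF}{\breve{F}}
\newcommand{\oT}{\mathsf{T}}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title[Infinite edge-connectivity and finite branch sets]{Every infinitely edge-connected graph contains one of four graphs as a minor with finite branch sets}
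\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the \iecon\ graphs have exactly four unavoidable minors with finite branch sets: the Farey graph, $\TTT$, and two further graphs.
This strengthens a theorem of Kurkofka and settles a problem of his.
We also prove analogues for uncountable edge-connectivity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $T_\kappa$ be the rooted tree in which every node has $\kappa$ children, and let $\Tkt$ arise from it by adding a vertex $t$ adjacent to all nodes.
Kurkofka~\cite{K1} proved that the Farey graph $F$ and $\TTT$ are the unavoidable minors of the \iecon\ graphs.
His proof may contract infinite sets of vertices, and he asked whether one of the two graphs can always be found as a \emph{tight} minor, that is, with finite branch sets~\cite[\S7]{K1}.

In~\cite{K2} he showed that this is so, with the Farey graph as the outcome, if no two vertices are joined by infinitely many independent paths.
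On the other hand, Knappe and Kurkofka~\cite{KK} showed that there is no countable list of unavoidable \iecon\ topological minors.
Tight minors lie between minors and topological minors, so it is not clear from these results whether a finite list exists for them.

In this paper we determine the list. Besides $F$ and $\TTT$ it has two members.
The first is $\Tsh$, where $\Tksh$ is obtained from $T_\kappa$ by joining every node to its grandchildren.
These graphs were introduced by Pitz, Real and Schaut~\cite{PRS} in their work on uncountable edge-connectivity.

The second is the following graph $\Psi$, which we call the \emph{fern}.
Start with one directed edge and call it a \emph{spine edge}.
For every spine edge $(r,r')$ add infinitely many disjoint new rays, join $r$ to the first vertex of each of them, and join $r'$ to all their vertices.
The edges of the new rays, directed away from their first vertices, become spine edges.
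Repeat this $\omega$ times, and forget the directions.

\begin{mainresult}\label{main}
Every \iecon\ graph contains one of the four \iecon\ graphs $F$, $\TTT$, $\Tsh$ and $\Psi$ as a minor with finite branch sets.
\end{mainresult}

\noindent All four graphs are needed, so the answer to Kurkofka's question is negative:

\begin{mainresult}\label{unique}
None of $F$, $\TTT$, $\Tsh$ and $\Psi$ is a tight minor of another.
If $\cH$ is a class of \iecon\ graphs that contains a tight minor of every \iecon\ graph, then for each of the four graphs there is a graph in $\cH$ such that the two are tight minors of each other.
\end{mainresult}

Theorem~\ref{main} implies the main results of both~\cite{K1} and~\cite{K2} (see the end of Section~\ref{sec:proof}), and its proof uses neither.
The word `finite' cannot be replaced by a constant bound: the examples in~\cite[\S3]{KK} that exclude Farey minors with bounded branch sets have no tight minor among the other three graphs, by Lemma~\ref{monotone}.

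For uncountable $\kappa$, Pitz, Real and Schaut~\cite{PRS} proved that every $\kappa$-edge-connected graph has a $\Tkt$ minor.
They showed that branch sets of size $\kappa$ can be necessary, and that for regular $\kappa$ a $\Tksh$ minor is the only obstruction to giving $t$ a smaller branch set.
So the regular case of our next theorem is essentially theirs, and what we add is the singular case.
\emph{Tame} singular cardinals are defined in Section~\ref{sec:uncountable}; they include all singular strong limit cardinals and all cardinals $\aleph_{\alpha+\omega}$.

\begin{mainresult}\label{small}
Let $\kappa$ be an uncountable cardinal that is regular or tame.
Then every $\kappa$-edge-connected graph contains $\Tkt$ or $\Tksh$ as a minor with branch sets of size less than $\kappa$.
Neither of the two graphs contains the other in this way.
\end{mainresult}

\noindent Under the generalised continuum hypothesis, Theorems~\ref{main}--\ref{small} thus determine the unavoidable minors with branch sets smaller than $\kappa$ for every infinite $\kappa$.
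We have not been able to prove Theorem~\ref{small} for singular cardinals that are not tame.

For many uncountable $\kappa$, such as $(2^{\aleph_0})^+$, there is even a finite list of topological minors, in contrast to~\cite{KK}.
Let $\TkN$ arise from $T_\kappa$ by adding, for every $n\ge1$, a vertex $z_n$ adjacent to all nodes of level $n$.

\begin{mainresult}\label{topological}
Let $\kappa$ be a regular uncountable cardinal with $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$.
Then every $\kappa$-edge-connected graph contains a subdivision of $\Tkt$, $\Tksh$ or $\TkN$.
None of these three $\kappa$-edge-connected graphs is a tight minor of another.
\end{mainresult}

Section~\ref{sec:prelim} gives a common construction for the four graphs, and Section~\ref{sec:unique} derives Theorem~\ref{unique} from Theorem~\ref{main}.
The proof of Theorem~\ref{main} is sketched in Section~\ref{sec:strategy} and carried out in Sections~\ref{sec:expansions} and~\ref{sec:proof}.
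Theorems~\ref{small} and~\ref{topological} are proved in Section~\ref{sec:uncountable}, and Section~\ref{sec:outlook} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\noindent Graphs are simple, and undefined terms are as in~\cite{Diestel}.
A graph is \emph{$\kappa$-edge-connected} if it has at least two vertices and every partition of its vertex set into two non-empty sides is crossed by at least $\kappa$ edges.
We often identify an induced subgraph with its vertex set.
Two disjoint vertex sets are \emph{adjacent} if some edge joins them.

A \emph{model} of $H$ in $G$ is a family $(V_x)_{x\in V(H)}$ of disjoint non-empty connected \emph{branch sets} in $G$ such that $V_x$ and $V_y$ are adjacent whenever $xy\in E(H)$.
Following~\cite{K2}, we call it \emph{tight} if all $V_x$ are finite.
The tight minor relation is transitive.

Two vertices form a \emph{strong pair} if infinitely many independent paths join them.
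A \emph{comb} consists of a ray and infinitely many disjoint, possibly trivial, paths that meet the ray in their first vertex only; these paths end in its \emph{teeth}.
A comb \emph{sees} a vertex or vertex set $A$ if it avoids $A$ and all its teeth are adjacent to $A$.
Every comb has a subcomb avoiding any given finite set.
If a comb in $H$ sees $x$, then in any model of $H$ the branch sets of the comb's vertices together contain a comb that sees $V_x$.

\subsection{Three operations}

Each of the following operations applies to a directed edge $(a,b)$ and names some of the edges it adds as \emph{successors}.
\begin{itemize}
\item[$\oT$:] Add vertices $w_0,w_1,\dots$ adjacent to $a$ and $b$. The successors are the $(a,w_n)$.
\item[$\oS$:] Add vertices $w_0,w_1,\dots$ adjacent to $a$ and $b$. The successors are the $(b,w_n)$.
\item[$\oR$:] Put $r_0:=b$, and add vertices $r_1,r_2,\dots$ adjacent to $a$ so that $r_0r_1\dots$ is a ray. The successors are the $(r_n,r_{n+1})$.
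\end{itemize}
Let $X=X_0X_1\dots$ be a sequence of these operations.
The graph $\Gamma_0$ consists of a single \emph{active} edge $(a,b)$.
We obtain $\Gamma_{n+1}$ by applying $X_n$ to every active edge of $\Gamma_n$, with separate new vertices for each.
The successors are the active edges of $\Gamma_{n+1}$.
Let $\Gamma(X)$ be the undirected graph $\bigcup_n\Gamma_n$. Then
\begin{align*}
\Gamma(\oT\oT\oT\dots)&\cong\TTT, & \Gamma(\oS\oS\oS\dots)-a&\cong\Tsh,\\
\Gamma(\oR\oR\oR\dots)&\cong\hF, & \Gamma(\oS\oR\oS\oR\dots)&\cong\Psi.
\end{align*}
Here $\hF$ is the \emph{halved Farey graph}.
It is usually built from an edge $ab$ by repeatedly giving the ends of each newest edge a new common neighbour.
In that construction the neighbours of $a$ form a ray starting at $b$, and each edge of this ray carries a copy of $\hF$, which explains the isomorphism.
The \emph{Farey graph} $F$ consists of two copies of $\hF$ that share just their first edge.
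As $\hF/ab\cong F$, it is a tight minor of $\hF$.
It is \iecon\ and has no strong pair~\cite{K2}.

In $\Tkt$ every node is joined to $t$ by $\kappa$ independent paths, and in $\Tksh$ every node is so joined to each of its children.
In $\TkN$ a node of level $n$ is so joined to $z_{n+1}$, and so is $z_n$.
Hence these graphs are $\kappa$-edge-connected.
In $\Psi$ the ends of each spine edge form a strong pair, and each added ray sends infinitely many edges to an earlier vertex.
So $\Psi$ is \iecon.

\subsection{The pages of the fern}

Let $s_0s_1\dots$ be one of the rays added for a spine edge $(r,r')$.
The component $K$ of $\Psi-r-r'$ containing it is a \emph{page at} $(r,r')$, with \emph{spine} $s_0s_1\dots$.
The only neighbour of $r$ in $K$ is $s_0$, and the neighbours of $r'$ in $K$ are the $s_i$.
The vertices $s_i$ and the pages at $(s_i,s_{i+1})$ with $i<k$ lie \emph{before} $s_k$, and the rest of $K-s_k$ lies \emph{after} $s_k$.
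No edge joins these two parts.
Hence every connected subset of $K$ meets the spine in a (possibly empty) interval.

A vertex $v$ of $\Psi$ lies on at most two spine edges.
Let $Y(v)$ be the set of its neighbours outside the pages at these edges.
This set has at most three elements and contains the other ends of the spine edges at $v$.

\section{Uniqueness}\label{sec:unique}

\noindent Four invariants will distinguish our graphs in all cases but one.

\begin{lemma}\label{monotone}
If a tight minor $H$ of $G$ has one of the following, then so does $G$:
\begin{enumerate}
\item two disjoint cycles;
\item a strong pair;
\item a vertex that lies in infinitely many strong pairs;
\item a comb that sees a vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
This is clear for (i).
A strong pair $\{x,y\}$ of $H$ gives infinitely many $V_x$--$V_y$ paths in $G$ with disjoint interiors, and infinitely many of them have the same ends.
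This proves (ii), and also (iii) since $V_x$ is finite.
For (iv), if a comb sees the finite set $V_x$, then infinitely many of its teeth are adjacent to the same vertex of $V_x$.
\end{proof}

\begin{lemma}\label{sharp}
Let $\kappa$ be infinite, let $Z$ be a down-closed set of nodes of $T_\kappa$, and let $M$ be a connected subgraph of $\Tksh-Z$.
Then there is a vertex $w$ such that every component of $M-w$ contains at most one neighbour of $Z$.
\end{lemma}
\begin{proof}
The graph $M$ lies in the up-closure of a minimal node $w$ outside $Z$.
Every component of $M-w$ lies in the up-closure of a child $w'$ of $w$, where only $w'$ can have a neighbour in $Z$.
\end{proof}

\begin{lemma}\label{fernstrong}
If $\{u,v\}$ is a strong pair of $\Psi$, then $u\in Y(v)$.
\end{lemma}
\begin{proof}
Suppose $u\notin Y(v)$.
If $u$ lies in no page at a spine edge incident with $v$, then $Y(v)$ separates $u$ from $v$.
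Otherwise $u$ lies in such a page, say before the vertex $s_k$ of its spine.
Then every $u$--$v$ path of length at least two has an inner vertex in $Y(v)\cup\{s_0,\dots,s_k\}$.
So $\{u,v\}$ is not strong.
\end{proof}

The remaining case rests on the asymmetry between the two ends of a spine edge.

\begin{lemma}\label{lowerend}
Let $K$ be a page at $(r,r')$.
Let $A\ni r$ and $B\ni r'$ be disjoint connected vertex sets of $\Psi$, with $A$ finite.
Then no comb in $B\cap K$ sees $A$.
\end{lemma}
\begin{proof}
We use induction on $|A\cap K|$, for all pages $K$ at once.
Let $s_0s_1\dots$ be the spine of $K$.
If $A\cap K=\emptyset$, then $s_0$ is the only neighbour of $A$ in $K$, and we are done.
Otherwise $A$, being connected and avoiding $r'$, meets the spine in an initial segment $s_0\dots s_k$.
Then $B$ contains no vertex before $s_k$, and $A$ has no neighbour after $s_{k+1}$.

So if a comb in $B\cap K$ sees $A$, then a subcomb avoiding $s_{k+1}$ lies in a page $K'$ at $(s_k,s_{k+1})$.
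The connected set $B$ meets $K'$, contains $r'\notin K'$ and avoids $s_k$.
Hence it contains $s_{k+1}$.
As $|A\cap K'|<|A\cap K|$, this contradicts the induction hypothesis.
\end{proof}

\begin{lemma}\label{FnotinFern}
The Farey graph is not a tight minor of $\Psi$.
\end{lemma}
\begin{proof}
Suppose it is, and consider a tight model of its subgraph $\hF$.
Let $a$ be the first vertex of $\hF$, let $y_0y_1\dots$ be the ray of its neighbours, and let $F_i$ be the copy of $\hF$ on the edge $y_iy_{i+1}$.
Let $M_j$ be the union of the branch sets of $\bigcup_{i\ge j}F_i$.
These sets are connected and decreasing, and they eventually avoid any given finite set.

Some $v\in V_a$ has neighbours in infinitely many $V_{y_i}$.
For large $j$ the set $M_j$ avoids $Y(v)$, so it lies in a page $K$ at a spine edge incident with $v$.
As $v$ has infinitely many neighbours in $K$, it is the second vertex of that edge, and every $M_j$ contains infinitely many vertices of the spine $s_0s_1\dots$ of $K$.
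Choose $\ell$ so that $V_a\cap K$ lies before $s_\ell$, and increase $j$ so that $M_j$ avoids $s_\ell$.
Then $M_j$ lies after $s_\ell$, where all neighbours of $V_a$ are on the spine.

Thus every $V_{y_i}$ with $i\ge j$ meets the spine in a non-empty interval.
These intervals are disjoint.
Those of $y_i$ and $y_{i+1}$ are consecutive, since $V_{y_i}\cup V_{y_{i+1}}$ is connected.
So there are $i\ge j$ and $k$ with $s_k\in V_{y_i}$ and $s_{k+1}\in V_{y_{i+1}}$.

The union $N$ of the branch sets of $F_i-y_i-y_{i+1}$ is a connected subset of $K-s_k-s_{k+1}$.
It does not lie before $s_k$, as it is adjacent to $V_{y_{i+1}}$, nor after $s_{k+1}$, as it is adjacent to $V_{y_i}$.
So it lies in a page at $(s_k,s_{k+1})$.
But $F_i-y_i-y_{i+1}$ contains a ray of neighbours of $y_i$, so $N$ contains a comb that sees $V_{y_i}$.
This contradicts Lemma~\ref{lowerend} with $A=V_{y_i}$ and $B=V_{y_{i+1}}\cup N$.
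\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
We refer to the items of Lemma~\ref{monotone}.
Among the four graphs, only $\TTT$ lacks (i) and only $F$ lacks (ii).
Only $\Tsh$ lacks (iv); that it does follows from Lemma~\ref{sharp}, with $Z$ the down-closure of the vertex seen.
So none of these three graphs contains another of the four as a tight minor.
By Lemma~\ref{fernstrong} the fern lacks (iii), which $\TTT$ and $\Tsh$ have.
Lemma~\ref{FnotinFern} covers the last case.

Now let $G$ be one of the four graphs.
It has a tight minor $H\in\cH$, and by Theorem~\ref{main} one of the four graphs is a tight minor of $H$.
By the first part, that graph is $G$.
\end{proof}

\section{Overall proof strategy}\label{sec:strategy}

\noindent We work with \iecon\ graphs that have two specified vertices $a$ and $b$.
In Section~\ref{sec:expansions} we show that, unless such a graph contains a subdivided $K^{\aleph_0}$, one of the operations $\oT$, $\oS$, $\oR$ can be realised in it as a tight minor.
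Moreover, every successor edge again comes with an \iecon\ graph of its own, and nothing is contracted onto $a$.
This last condition is what will keep the branch sets finite when we iterate.

In Section~\ref{sec:proof} we choose which operations to iterate.
If $\oT$ is the only one available, we obtain $\TTT$.
Otherwise we use $\oS$ and $\oR$, both of which exchange the roles of the two specified vertices.
We arrange that each of the two sides always uses the same operation.
The three unordered pairs $\oR\oR$, $\oS\oR$ and $\oS\oS$ then give the Farey graph, the fern and $\Tsh$.

\section{Expansions}\label{sec:expansions}

\subsection{Links}

A \emph{link} is a triple $(H,a,b)$ in which $H$ is \iecon\ and $a,b$ are distinct vertices of $H$.
Its \emph{reverse} is $(H,b,a)$.
A link $(H',a',b')$ is a \emph{reduction} of $(H,a,b)$ if $H'$ has a tight model in $H$ with $a\in V_{a'}$ and $b\in V_{b'}$.
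The reduction is \emph{strict} if the model can be chosen with $V_{a'}=\{a\}$.

\begin{definition}[Expansion]
Let $X\in\{\oT,\oS,\oR\}$.
An \emph{$X$-pattern} is obtained from a directed edge $(a',b')$ as follows.
Apply $X$ and delete the edge $a'b'$.
Then, for every successor $(x,y)$, add an \iecon\ graph $H_{xy}$ that contains $x$ and $y$ and whose other vertices are new and belong to $H_{xy}$ alone.

An \emph{$X$-expansion} of a link $(H,a,b)$ is a tight model of an $X$-pattern in $H$ with $a\in V_{a'}$ and $b\in V_{b'}$.
It is \emph{strict} if $V_{a'}=\{a\}$.
Its \emph{sublinks} are the links $(H_{xy},x,y)$.
\end{definition}

\begin{lemma}\label{basic}
Let $\Lambda$ be a link.
\begin{enumerate}
\item A reduction or $X$-expansion of a reduction of $\Lambda$ yields a reduction or $X$-expansion of $\Lambda$, respectively, which is strict if both are.
\item The sublinks of a strict $\oT$-expansion of $\Lambda$ are strict reductions of $\Lambda$.
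\item The sublinks of an $\oS$- or $\oR$-expansion of $\Lambda$ are reductions of the reverse of~$\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compose the models.
For (ii), contract $b'w_n$.
For (iii), contract $a'w_n$ in the case of $\oS$, and contract the path $r_0\dots r_n$ and the edge $a'r_{n+1}$ in the case of $\oR$.
\end{proof}

\subsection{Finite cuts}

Identifying each of some disjoint finite vertex sets to a single vertex preserves infinite edge-connectivity, because every edge of the new graph stems from only finitely many old edges.
We use this without further mention.

\begin{lemma}\label{cuts}
Let $(H,a,b)$ be a link and let $B$ be a non-empty vertex set.
\begin{enumerate}
\item If $a\notin B$ and $B$ sends only finitely many edges to $H-B-a$, then $H[B+a]$ is \iecon.
\item If $a,b\notin B$ and $B$ sends only finitely many edges to $H-B-a-b$, then there are $h\in\{a,b\}$ and $B'\subseteq B$ such that $H[B'+h]$ is \iecon.
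\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $H[B+a]$ had a finite cut, the side avoiding $a$ would be a side of a finite cut of $H$.

(ii) If $H[B+a]$ is not \iecon, let $B'$ be the side avoiding $a$ of one of its finite cuts.
Then $B'$ sends only finitely many edges to $H-B'-b$, and (i) applies to $B'$ and $b$.
\end{proof}

\begin{lemma}\label{book}
Let $(H,a,b)$ be a link, and let $M_0,M_1,\dots$ be disjoint connected vertex sets of $H-a-b$, each adjacent to both $a$ and $b$.
Suppose that every $M_n$ includes a non-empty set $B_n$ that sends only finitely many edges to $H-B_n-a-b$.
Then $(H,a,b)$ has a strict $\oT$- or $\oS$-expansion.
\end{lemma}
\begin{proof}
By Lemma~\ref{cuts}(ii), after passing to a subsequence, there are $h\in\{a,b\}$ and sets $B_n'\subseteq M_n$ such that every $H[B_n'+h]$ is \iecon.
In each $M_n$ choose a finite connected set that meets $B_n'$ and is adjacent to $a$ and $b$, and contract it to a vertex $w_n$.
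The images of the graphs $H[B_n'+h]$ are \iecon, contain $h$ and $w_n$, and meet pairwise in $h$ only.
This is a strict $\oT$-expansion if $h=a$, and a strict $\oS$-expansion if $h=b$.
\end{proof}

\subsection{Every link can be expanded}

The splitting step in the next proof is a version of Kurkofka's construction of `plows' in~\cite[\S6]{K1}.

\begin{lemma}\label{nostrong}
If $(H,a,b)$ is a link and $a$ lies in no strong pair of $H$, then $(H,a,b)$ has a strict $\oR$-expansion.
\end{lemma}
\begin{proof}
The inner vertices of a maximal family of independent $a$--$b$ paths form a finite set $S$, which meets every $a$--$b$ path of length at least two.
Only finitely many components of $H-a-b$ meet $S$.
So one of them, $K$ say, contains the interiors of infinitely many edge-disjoint $a$--$b$ paths.
The graph $H':=H[K+a+b]-ab$ is \iecon: a finite cut of $H'$ cannot separate $a$ from $b$, and a side avoiding both would be a side of a finite cut of $H$.

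Choose a finite connected set $W\subseteq K$ that includes $S\cap K$ and is adjacent to $a$ and $b$, and contract it to a vertex $r_1$.
Then $r_1$ separates $a$ from $r_0:=b$ in $H'/W$.
Let $H_0$ and $H^1$ be the subgraphs of $H'/W$ induced by $r_1$ together with the component of $H'/W-r_1$ that contains $r_0$ or $a$, respectively.
Both are \iecon\ by Lemma~\ref{cuts}(i).
They meet only in $r_1$, and $r_0r_1$ and $ar_1$ are edges.

As $W$ is finite, $a$ lies in no strong pair of $H^1$.
So we can repeat the argument with $(H^1,a,r_1)$ to obtain $r_2$, $H_1$ and $H^2$, and so on.
The set contracted to $r_{n+1}$ lies in $H^n-a-r_n$, so the contracted sets are disjoint finite subsets of $V(H)-a$.
The vertex $a$, the ray $r_0r_1\dots$ and the graphs $H_0,H_1,\dots$ form the required expansion.
\end{proof}

\begin{theorem}\label{trichotomy}
Let $(H,a,b)$ be a link such that $H$ contains no subdivision of $K^{\aleph_0}$.
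Then $(H,a,b)$ has a strict $\oT$-, $\oS$- or $\oR$-expansion.
\end{theorem}
\begin{proof}
By Lemma~\ref{basic}(i) we may pass to strict reductions.
So by Lemma~\ref{cuts}(i), applied to the component of $H-a$ containing $b$, we may assume that $H-a$ is connected.
By Lemma~\ref{nostrong} we may assume that $a$ lies in a strong pair $\{a,z\}$.
Let $Q_0,Q_1,\dots$ be the non-empty interiors of infinitely many independent $a$--$z$ paths.
Fix a free ultrafilter on $\N$, and say that \emph{almost all} $Q_m$ have a property if the indices of those that do form a set in the ultrafilter.

\smallskip
\emph{Step 1: dominant vertices.}
Call a vertex $x$ \emph{dominant} if, for every finite set $S\not\ni x$, almost all $Q_m$ lie in the component of $H-S$ containing $x$.
Both $a$ and $z$ are dominant.
No two dominant vertices can be separated by finitely many other vertices.
So there are only finitely many dominant vertices, as otherwise we could build a subdivision of $K^{\aleph_0}$ greedily.

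Choose a finite connected set in $H-a$ that contains $b$ and all dominant vertices except $a$.
Contract it, call the new vertex $b$ and the new graph $H$, and discard the finitely many $Q_m$ that met the set.
Now every $Q_m$ lies in $H^-:=H-a-b$ and is adjacent to $a$ and $b$.
Every vertex $x$ of $H^-$ was non-dominant, so it is separated in $H^-$ from almost all $Q_m$ by some finite set $S_x\not\ni x$.
Taking $S:=\bigl(\bigcup_{x\in W}S_x\bigr)\setminus W$, and following a path from its last vertex in $W$, we see:
\begin{itemize}
\item[$(\ast)$] Every finite $W\subseteq V(H^-)$ is separated in $H^-$ from almost all $Q_m$ by a finite set $S$ disjoint from $W$.
\end{itemize}

If infinitely many components of $H^-$ include some $Q_m$, we are done by Lemma~\ref{book}, with these components as $M_n=B_n$.
So we may assume that one component $C_0$ of $H^-$ includes almost all $Q_m$.

\smallskip
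\emph{Step 2: layers.}
We construct connected sets $C_0\supseteq C_1\supseteq\cdots$, each including almost all $Q_m$, and finite connected sets $W_n\subseteq C_n$, each including some $Q_m$.
Let $W_0$ be any $Q_m\subseteq C_0$.
Given $C_n$ and $W_n$, take $S$ from $(\ast)$ for $W_n$.
Every component of $C_n-W_n$ is adjacent to $W_n$, so almost all $Q_m$ lie in the finitely many components that meet $S$.
Let $C_{n+1}$ be the component that includes almost all $Q_m$.
Let $W_{n+1}\subseteq C_{n+1}$ be a finite connected set that includes $S\cap C_{n+1}$, a neighbour of $W_n$, and some $Q_m$.

The set $C_{n+2}$ avoids $S$, so it is not adjacent to $W_n$.
By induction, all neighbours of $C_{n+1}$ in $H^--C_{n+1}$ lie in $W_n$.
The \emph{layers} $L_n:=C_n\setminus C_{n+1}\supseteq W_n$ are connected, and $L_n$ is adjacent to $L_{n+1}$, $a$ and $b$.
For $n\ge1$ put
\[
G_n:=H[W_{n-1}\cup L_n].
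\]
Then $G_n$ meets $G_{n+1}$ in $W_n$ and avoids $G_m$ for $m\ge n+2$.
Every edge of $H^-$ with an end in $L_n$ lies in $G_n$ or $G_{n+1}$.
Let $H_n$ arise from $G_n$ by contracting $W_{n-1}$ and $W_n$.

\smallskip
\emph{Step 3: the expansion.}
Suppose first that there is an $N$ such that $H_n$ is \iecon\ for all $n>N$.
Then we have a strict $\oR$-expansion: the branch sets of the ray are $W_N+b,W_{N+1},W_{N+2},\dots$, and the graphs $H_n$ with $n>N$ give the sublinks.

Otherwise, infinitely many $G_n$ have a finite cut that splits neither $W_{n-1}$ nor $W_n$.
Consider two such indices $n<m$ and put $M:=L_n\cup\dots\cup L_m$.
We claim that some non-empty $B\subseteq M$ sends only finitely many edges to $H^--B$.

If the cut of $G_n$ has a side avoiding $W_{n-1}\cup W_n$, this side will do, and likewise for $G_m$.
If not, let $B$ be the union of the side in $G_n$ that includes $W_n$, the layers $L_k$ with $n<k<m$, and the side in $G_m$ that includes $W_{m-1}$.
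Then $B\subseteq M$, and $B$ includes $G_k$ for $n<k<m$ and avoids $G_k$ for $k<n$ and $k>m$.
So the only edges of $H^-$ leaving $B$ are those of the two finite cuts. This proves the claim.

Choosing infinitely many such pairs $n<m$ with disjoint intervals $[n,m]$, we obtain sets $M$ and $B$ to which Lemma~\ref{book} applies.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\noindent We pass to the limit as in~\cite[\S5]{K1}, but we also have to count how often a branch set can grow.

\begin{lemma}\label{limit}
Let $X=X_0X_1\dots$ be a sequence of operations with $X_{n+2}=X_n$ for all $n$, and let $\cL_0,\cL_1,\dots$ be classes of links.
Suppose that every link in $\cL_n$ has an $X_n$-expansion whose sublinks lie in $\cL_{n+1}$, and which is strict unless $n=0$ or $X_{n-1}=\oR$.
Then $\Gamma(X)$ is a tight minor of $H$ for every $(H,a,b)\in\cL_0$.
\end{lemma}
\begin{proof}
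Identify $(a,b)$ with the edge of $\Gamma_0$.
We define graphs $G_0=H,G_1,\dots$ such that $G_n$ is the union of $\Gamma_n-ab$ and one graph $H_{xy}$ for each active edge $(x,y)$ of $\Gamma_n$.
Here $(H_{xy},x,y)\in\cL_n$, and the vertices of $H_{xy}$ other than $x$ and $y$ belong to no other member of the union.
To obtain $G_{n+1}$, replace every $H_{xy}$ with the pattern of the expansion provided by the hypothesis.

These expansions combine to a model of $G_{n+1}$ in $G_n$.
In it, the branch set of a vertex $v\in\Gamma_n$ is the union of $\{v\}$ and its branch sets in the expansions for the active edges at $v$.
Such an expansion can enlarge $\{v\}$ only if $v$ is the second vertex of the edge, or if the edge is the initial edge or a successor created by $\oR$.

During the entire construction, $v$ is the second vertex of at most one active edge, because the second vertex of a successor is always new.
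And $v$ is the first vertex of at most two successors created by $\oR$: one when $v$ itself is created, and one when $\oR$ is applied to the active edge whose second vertex is $v$.
So only finitely many expansions ever enlarge the branch set of $v$, each by a finite set.

Composing our models therefore gives tight models of all $G_n$ in $H$, in which the branch set of each vertex of $\Gamma(X)$ increases and is eventually constant.
The final branch sets form a tight model of $\Gamma(X)-ab$.
This graph contains a copy of $\Gamma(X)$, grown from any active edge of $\Gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be \iecon, and suppose that $\TTT$ is not a tight minor of $G$.
We consider only links whose graphs are tight minors of $G$.
Their reductions, and the sublinks of their expansions, are again of this kind.

A subdivision of $K^{\aleph_0}$ has $K^{\aleph_0}$ as a tight minor: enumerate the branch vertices, and add the interior of each subdivided edge to its later end.
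So no tight minor of $G$ contains such a subdivision, and Theorem~\ref{trichotomy} applies to all our links.
We claim:
\begin{itemize}
\item[$(\dagger)$] Every link has a strict $\oS$-expansion or a strict $\oR$-expansion.
\end{itemize}
Indeed, let $\cL$ be the class of links that have neither.
Each of them has a strict $\oT$-expansion, whose sublinks lie in $\cL$ by Lemma~\ref{basic}(i) and~(ii).
If $\cL$ were non-empty, Lemma~\ref{limit} would give a tight $\TTT$ minor. This proves $(\dagger)$.

If every link has an $\oR$-expansion, apply Lemma~\ref{limit} with $X=\oR\oR\oR\dots$ and every $\cL_n$ the class of all links.
This gives $\hF$, and hence $F$, as a tight minor of $G$.

So we may assume that some link $\Lambda$ has no $\oR$-expansion.
Then no reduction of $\Lambda$ has one either.
By $(\dagger)$, every reduction of $\Lambda$ has a strict $\oS$-expansion.
Call an $\oS$-expansion \emph{ripe} if each of its sublinks has a strict $\oR$-expansion.

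Suppose first that every reduction of $\Lambda$ has a ripe $\oS$-expansion, not necessarily a strict one.
For even $n$ let $\cL_n$ consist of the reductions of $\Lambda$.
For odd $n$ let $\cL_n$ consist of those reductions of the reverse of $\Lambda$ that have a strict $\oR$-expansion.
By Lemma~\ref{basic}(iii), these classes satisfy the hypothesis of Lemma~\ref{limit} for $X=\oS\oR\oS\oR\dots$.
So $\Psi$ is a tight minor of $G$.

Otherwise some reduction $\Lambda'$ of $\Lambda$ has no ripe $\oS$-expansion, and then no reduction of $\Lambda'$ has one.
Consider a strict $\oS$-expansion of any reduction of $\Lambda'$.
Only finitely many of its sublinks have a strict $\oR$-expansion, since keeping just those would otherwise give a ripe $\oS$-expansion.
Discard them.
By $(\dagger)$, all remaining sublinks have strict $\oS$-expansions.
For even $n$ let $\cL_n$ consist of the reductions of $\Lambda'$.
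For odd $n$ let $\cL_n$ consist of those reductions of the reverse of $\Lambda'$ that have a strict $\oS$-expansion.
By Lemma~\ref{basic}(iii), Lemma~\ref{limit} applies with $X=\oS\oS\oS\dots$, and $\Tsh$ is a tight minor of $G$.
\end{proof}

To recover the theorem of~\cite{K1}, note that both new graphs have a $\TTT$ minor.
In $\Tsh$, contract all even levels to one vertex, as in~\cite{PRS}.
In $\Psi$, start at the initial spine edge $(r,r')$, contract $r's_1$ in each of its pages, and continue in the same way at each $(s_0,s_1)$.
To recover the theorem of~\cite{K2}, note that by Lemma~\ref{monotone} the Farey graph is the only possible outcome for a graph without strong pairs.

\section{Uncountable edge-connectivity}\label{sec:uncountable}

\noindent A singular cardinal $\kappa$ is \emph{tame} if there is a cardinal $\tau$ with $\cf\kappa\le\tau<\kappa$ such that arbitrarily large cardinals $\theta<\kappa$ have the following \emph{covering property}: there is a family of at most $\theta$ subsets of $\theta$, each of size at most $\tau$, such that every subset of $\theta$ of size at most $\tau$ is included in one of them.
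For a strong limit cardinal, take $\tau=\cf\kappa$ and $\theta=2^\lambda$ with $\tau\le\lambda<\kappa$.
For $\aleph_{\alpha+\omega}$, take $\tau=\aleph_\alpha$ and $\theta=\aleph_{\alpha+n}$, and use induction on $n$.

Let $\kappa$ be uncountable and regular or tame, and let $G$ be $\kappa$-edge-connected.
A set is \emph{small} if its size is less than $\kappa$.
We treat both kinds of cardinals together, with the following conventions.
\begin{itemize}
\item If $\kappa$ is regular, the \emph{tiny} sets are the singletons, and $\Theta:=\{\kappa\}$.
\item If $\kappa$ is singular, the \emph{tiny} sets are the non-empty sets of size at most $\tau$, and $\Theta$ is a cofinal set of $\cf\kappa$ many uncountable regular cardinals below $\kappa$.
\end{itemize}
In both cases a union of tiny sets, one for each $\lambda\in\Theta$, is tiny.

A \emph{region} is a non-empty connected vertex set with small neighbourhood.
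For a small set $Z$, a region disjoint from $Z$ is \emph{$Z$-rich} if it contains at least $\kappa$ neighbours of $Z$.
If $Z$ is non-empty, then every component of $G-Z$ is $Z$-rich, by edge-connectivity.
Every $Z$-rich region is $P$-rich for some tiny $P\subseteq Z$: for each $\lambda\in\Theta$ with $\lambda>|Z|$, pick a vertex of $Z$ with at least $\lambda$ neighbours in the region.
A $Z$-rich region $R$ is \emph{$Z$-terminal} if there is a small set $Y$ such that no component of $R-Y$ is $Z$-rich.

Our constructions run through the nodes of $T_\kappa$ in order type $\kappa$, with parents before their children.
Each step uses finitely many vertices if $\kappa$ is regular, and at most $\tau$ vertices otherwise.
So the set of vertices used before any step is small.

\subsection{Trees with few apex vertices}

Apart from its last assertion, the following lemma and its proof are essentially from~\cite[\S3]{PRS}.

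\begin{lemma}\label{apex}
Suppose that, for some small $Z\ne\emptyset$, a component $K$ of $G-Z$ includes no $Z$-terminal region.
Then $G$ has a $\Tkt$ minor with small branch sets.
If $\kappa$ is regular, $G$ contains a subdivision of a graph obtained from $T_\kappa$ by joining each node to one vertex of $Z$.
\end{lemma}
\begin{proof}
Let $R\subseteq K$ be a $Z$-rich region and $\lambda\in\Theta$.
We claim that there is a vertex $w_\lambda\in R$ such that, whenever $w_\lambda\in Y$ and $|Y|<\lambda$, some $Z$-rich component of $R-Y$ is adjacent to $w_\lambda$.

If not, pick a counterexample $Y_v\subseteq R$ for each $v\in R$.
Closing off in $\omega$ steps, we find a non-empty $Y\subseteq R$ with $|Y|<\lambda$ and $Y_v\subseteq Y$ for all $v\in Y$.
As $R$ is not $Z$-terminal, $R-Y$ has a $Z$-rich component, and this is adjacent to some $v\in Y$.
The component of $R-Y_v$ that includes it contradicts the choice of $Y_v$.

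Call the tiny set $W=\{w_\lambda:\lambda\in\Theta\}$ a \emph{seed} of $R$.
For every small $Y\supseteq W$, some $Z$-rich component of $R-Y$ is adjacent to $W$.

Let $V_t\supseteq Z$ be small and connected.
For each node $x$ we choose a $Z$-rich region $R_x\subseteq K$, a seed $W_x$ of $R_x$, and a branch set $V_x$ with $W_x\subseteq V_x\subseteq R_x$.
Let $Y$ be the set of vertices used so far, including $V_t$.
If $x$ is the root, let $R_x$ be any $Z$-rich component of $K-Y$.
If $x$ has parent $p$, let $R_x$ be a $Z$-rich component of $R_p-Y$ adjacent to $W_p$.
Extend $W_x$ to a connected set $V_x\subseteq R_x$, finite or of size at most $\tau$, that is adjacent to $Z$ and, if $p$ exists, to $W_p$.
This gives the minor.

If $\kappa$ is regular, take the vertex in $W_x$ as a branch vertex instead.
Join it to $W_p$ by a path through $R_x$.
Then use the seed property of $W_x$ to join it to $Z$ by a path whose inner vertices are unused.
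\end{proof}

\subsection{Finding $\Tksh$}

\begin{lemma}\label{findsharp}
Suppose that, for every small $Z\neq\emptyset$, every component of $G-Z$ includes a $Z$-terminal region.
Then $G$ has a $\Tksh$ minor with small branch sets.
If $\kappa$ is regular, $G$ contains a subdivision of $\Tksh$.
\end{lemma}
\begin{proof}
Let $P$ and $W$ be tiny and $Y$ small.
A \emph{witness for $(P,W)$ beyond $Y$} is a triple $(Z,K,R)$ in which $Z\supseteq Y\cup P\cup W$ is small, $K$ is a component of $G-Z$ adjacent to $P$, and $R\subseteq K$ is a region that is $Z$-terminal and $W$-rich.
Call $(P,W)$ \emph{good} if it has a witness beyond every small set.

\smallskip
\emph{Claim. Let $Z$ be small, $P\subseteq Z$ tiny, and $K$ a component of $G-Z$ that includes a $Z$-terminal $P$-rich region $R$. Then $(P,W)$ is good for some tiny $W\subseteq K$.}
\smallskip

It suffices to find, for each $\lambda\in\Theta$, a tiny $W_\lambda\subseteq K$ such that $(P,W_\lambda)$ has a witness beyond every set of size less than $\lambda$; then $W:=\bigcup_\lambda W_\lambda$ will do.
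Suppose that this fails for $\lambda$.
For each tiny $W\subseteq K$ pick a set $Y_W$ of size less than $\lambda$ beyond which $(P,W)$ has no witness.
Let $Y_0\supseteq Z\cup N(R)$ be a small set such that no component of $R-Y_0$ is $Z$-rich.

There is a small $Z'\supseteq Y_0$ such that every tiny subset of $Z'\cap K$ is included in a tiny $W\subseteq Z'\cap K$ with $Y_W\subseteq Z'$.
If $\kappa$ is regular, we find $Z'$ by closing off in $\omega$ steps.
If $\kappa$ is singular, pick $\theta<\kappa$ with the covering property and $\theta\ge\max(\lambda,\tau^+,|Y_0|)$.
Build an increasing chain of sets $Z_\xi$ ($\xi<\tau^+$) of size at most $\theta$, starting with $Y_0$ and taking unions at limits.
To form $Z_{\xi+1}$, choose at most $\theta$ tiny subsets $W$ of $Z_\xi\cap K$ such that every tiny subset of $Z_\xi\cap K$ is included in one of them, and add the corresponding sets $Y_W$.
The union $Z'$ of the chain is as required, since each of its tiny subsets lies in some $Z_\xi$.

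As $R$ is $P$-rich, $P$ has a neighbour in $R\setminus Z'$.
The component $K'$ of $G-Z'$ containing this neighbour lies in $R-Y_0$.
By assumption $K'$ includes a $Z'$-terminal region $R'$.
This region is $Z'$-rich, but it is not $Z$-rich by the choice of $Y_0$.
As $N(R')\subseteq Z\cup K$, it is $(Z'\cap K)$-rich.
So $R'$ is $W$-rich for a tiny $W\subseteq Z'\cap K$, which we may choose with $Y_W\subseteq Z'$.
Then $(Z',K',R')$ is a witness for $(P,W)$ beyond $Y_W$. This contradiction proves the claim.

\smallskip
Give the root of $T_\kappa$ an auxiliary parent $o$.
We choose disjoint connected sets $V_x$ and tiny sets $W_x\subseteq V_x$ such that $(W_p,W_x)$ is good whenever $p$ is the parent of $x$.
Let $V_o=W_o$ be any singleton.
The claim, with $Z=P=W_o$ and any component $K$ of $G-Z$, provides $W_x$ for the root $x$, and we extend it to a connected set $V_x\subseteq K$.

Now let $x$ have parent $p$ and grandparent $g$.
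Take a witness $(Z,K,R)$ for $(W_g,W_p)$ beyond the set of used vertices.
The claim, with $P=W_p$, gives a tiny $W_x\subseteq K$ such that $(W_p,W_x)$ is good.
Since $K$ is adjacent to both $W_g$ and $W_p$, we can extend $W_x$ to a connected set $V_x\subseteq K$ adjacent to both.
All $V_x$ can be chosen finite or of size at most $\tau$, and those with $x\neq o$ form a model of $\Tksh$.

If $\kappa$ is regular, take the vertex in $W_x$ as a branch vertex instead.
Join it to $W_g$ by a path through $K$.
Then join it to $W_p$ through the component of a witness for $(W_p,W_x)$ beyond all used vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
The first assertion follows from Lemmas~\ref{apex} and~\ref{findsharp}.
The graph $\Tksh$ is not a minor of $\Tkt$, as it has two disjoint cycles.

Suppose that $\Tkt$ has a model in $\Tksh$ with $V_t$ small.
The down-closure $Z$ of $V_t$ is small too.
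So the modelled tree contains a copy of $T_\kappa$ whose branch sets avoid $Z$.
Apply Lemma~\ref{sharp} to the union $M$ of these branch sets.
The copy has an infinite subtree whose branch sets avoid $w$.
They lie in one component of $M-w$, and each contains a neighbour of $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topological}]
By Lemmas~\ref{apex} and~\ref{findsharp} we may assume that $G$ contains a subdivision of $T_\kappa$ with each node $x$ joined to a vertex $c(x)$ of a small set $Z$.
We make the colour $c(x)$ depend only on the level of $x$, by the method of Rubin and Shelah~\cite{RS}.

For each sequence $s=(s_n)_{n\ge1}$ in $Z$ consider the following game, which starts at the root.
In every round, player I forbids fewer than $\kappa$ children of the current node, and player II moves to a permitted child.
Player II wins if, for all $n\geq 1$, her $n$th node has colour $s_n$.
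Her winning condition is closed, so one of the players has a winning strategy by the Gale--Stewart theorem~\cite{GS}.

Suppose that player I has one for every $s$.
There are fewer than $\kappa$ sequences and $\kappa$ is regular, so player II can play against all these strategies at once.
If $s$ is the sequence of colours that she produces, she has beaten the strategy for $s$.
Hence player II has a winning strategy for some $s$.
In every position it can be made to choose $\kappa$ different children.
So there is a copy of $T_\kappa$ with the same root whose $n$th level has colour $s_n$ for all $n\ge1$.

Pick $1\le n_0<n_1<\cdots$ on which $s$ is constant or injective.
Our copy contains a subdivision of $T_\kappa$ whose branch vertices of level $k$ lie in level $n_k$.
With their paths to $Z$, we obtain a subdivision of $\Tkt$ or $\TkN$.

It remains to compare the three graphs.
Only $\Tkt$ has no two disjoint cycles, and only $\Tksh$ has uncountably many disjoint cycles.
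So $\Tkt$ contains neither of the others as a minor, and $\TkN$ does not contain $\Tksh$.
The graph $\TkN$ has a $\Tkt$ minor with countable branch sets: let $V_t$ consist of all $z_n$ and an upward ray starting at level $1$.
So by Theorem~\ref{small}, neither of these two graphs is a tight minor of $\Tksh$.

Finally, suppose that $\Tkt$ has a tight model in $\TkN$.
Some ray of the modelled tree has branch sets that avoid all $z_n$, so some comb in $T_\kappa$ sees $V_t$.
But the nodes adjacent to the finite set $V_t$ have bounded level, while the teeth of a comb in $T_\kappa$ do not.
\end{proof}

\section{Outlook}\label{sec:outlook}

\noindent Tameness was needed only to construct the set $Z'$ in the proof of Lemma~\ref{findsharp}.
We do not know whether it can be dispensed with.

\begin{problem}
Is Theorem~\ref{small} provable in ZFC for all singular cardinals?
\end{problem}

For regular uncountable $\kappa$, Lemmas~\ref{apex} and~\ref{findsharp} reduce the search for unavoidable tight minors to colourings of $T_\kappa$ with fewer than $\kappa$ colours.
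Theorem~\ref{topological} does not cover the first such cardinal.

\begin{problem}
Is there a finite list of unavoidable $\aleph_1$-edge-connected tight minors for the $\aleph_1$-edge-connected graphs?
\end{problem}

\end{document}
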